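\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\eps}{\varepsilon}

\title[Non-K\"ahler metrics with constant mixed curvature]{Complete non-K\"ahler metrics with non-zero constant mixed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern connection, mixed curvature, locally conformally K\"ahler metric, Bochner-flat metric}
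\subjclass[2020]{53C55; 53C25; 53C30; 22E25}

\begin{document}

\begin{abstract}
We study Hermitian metrics whose mixed curvature $\alpha\Ric+\beta H$ is a non-zero constant. Tang conjectured that on a compact manifold such a metric is K\"ahler, and this has recently been proved by Chen and Tang. We show that compactness cannot be replaced by completeness, nor by homogeneity: in every complex dimension $n\geq2$ we construct a left-invariant counterexample on a solvable Lie group, which works for each of the four Chern Ricci tensors. We also obtain counterexamples on compact orbifolds. Moreover, we solve the local problem for locally conformally K\"ahler metrics. For each Ricci tensor, non-K\"ahler solutions exist for exactly one value of $\alpha/\beta$, and we classify them.
\end{abstract}

\maketitle

\section{Introduction}

Given a Hermitian manifold $(X,J,g)$ of complex dimension $n\geq2$, the Chern connection has a holomorphic sectional curvature $H$ and four Ricci tensors $\Ric^{(1)},\dots,\Ric^{(4)}$. For real numbers $\alpha$ and $\beta\neq0$, the \emph{$k$-th mixed curvature} of $g$ is
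$$
\CC^{(k)}_{\alpha,\beta}(v)=\alpha\,\frac{\Ric^{(k)}(v,\bar v)}{|v|^2}+\beta\,H(v),\qquad 0\neq v\in T^{1,0}X .
$$
It was introduced for K\"ahler metrics by Chu, Lee and Tam \cite{CLT}. Tang \cite{Tang} conjectured that a compact Hermitian manifold is K\"ahler whenever $\CC^{(1)}_{\alpha,\beta}$ is a non-zero constant, and W. Chen and Tang \cite{WCT} extended the conjecture to all $k$.

The case $\alpha=0$ is the classical conjecture on constant holomorphic sectional curvature, which was proved by Wang and Zheng \cite{WZ}. For general $\alpha$, the locally conformally K\"ahler (\emph{lck} for brevity) case is due to Tang and Wang \cite{TW}, following Huang and Wan \cite{HW}. Finally, S. Chen and Tang \cite{SCT} proved the conjecture for $k=1,3,4$, and disproved it for $k=2$ in odd dimensions. All these rigidity theorems use compactness.

It is natural to ask whether compactness is needed, and there is some evidence that it is not. Qin and Tian \cite{QT} showed that for $\alpha=0$ and $n=3$ the statement is purely local. For left-invariant metrics on several classes of Lie groups, with no assumption on lattices, Zhang and Zheng \cite{ZZ} proved that a constant mixed curvature has to vanish (see also \cite{CZ,GZ}). The non-compact examples of \cite{CCN,ZZ} all have constant zero. To our knowledge, for $k=1,3,4$ no non-K\"ahler metric with a non-zero constant was known, even locally.

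In this paper we show that the rigidity fails for complete manifolds, in every dimension and for every $k$. We will use the following integers.
$$
\begin{array}{c|ccc}
 & k=1 & k=2 & k=3,4\\ \hline
N_k & 2(n+1) & n+2 & n+3\\
c_k & 4(n+1) & 7n+9 & 2(n+3)\\
\nu_k & 3(n+1) & 2(n+2) & 7-n
\end{array}
$$

\begin{thmA}
Let $n\geq2$. On the domain
$$
D=\{(z,w)\in\mathbb C^{n-1}\times\mathbb C\ :\ y:=-w-\bar w-|z|^2>0\},
$$
the Hermitian metric with fundamental form
\begin{equation}\label{eq:main}
\omega=\frac{\ii}{2y}\sum_{j=1}^{n-1}dz^j\wedge d\bar z^j+\frac{\ii}{4y^2}\,\del y\wedge\delbar y
\end{equation}
is homogeneous, complete and non-K\"ahler, and it satisfies
$$
\CC^{(k)}_{-5,N_k}\equiv c_k\neq0,\qquad k=1,2,3,4 .
$$
\end{thmA}

The metric \eqref{eq:main} is conformally K\"ahler. Our second result says that, in this class, the ratio $-5/N_k$ is the only one for which rigidity fails. Neither compactness nor completeness is assumed.

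\begin{thmB}
Let $(X,J,g)$ be an lck manifold of complex dimension $n\geq2$ such that $\CC^{(k)}_{\alpha,\beta}$ is a non-zero constant. If $\alpha/\beta\neq-5/N_k$, then $g$ is K\"ahler.
\end{thmB}

The non-K\"ahler lck solutions with $\alpha/\beta=-5/N_k$ are classified locally in Theorem \ref{thm:class}. Some of them close up on weighted projective spaces, so that the smoothness of $X$ is also needed in \cite{SCT,TW}.

\begin{thmC}
Suppose that $k=1$ and $n\geq5$, or $k=2$ and $n\geq4$, or $k\in\{3,4\}$ and $n\geq3$. Then there is a weighted projective space of dimension $n$ with a non-K\"ahler orbifold Hermitian metric satisfying $\CC^{(k)}_{-5,N_k}\equiv-c_k$.
\end{thmC}

As in \cite{HW,TW}, the starting point is that the K\"ahler metrics in the conformal class of an lck solution are Bochner-flat. The Bochner-flat metrics that we use belong to the families described by Bryant \cite{Br} and by Apostolov, Calderbank and Gauduchon \cite{ACG}. What is new is the determination of those which have a conformal multiple with non-zero constant mixed curvature. We do not settle the local problem for metrics which are not lck.

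In Section \ref{sect:models} we compute the mixed curvatures of a family of conformally K\"ahler metrics. In Section \ref{sect:examples} we deduce Theorems A and C. In the last section we prove Theorem B and the classification.

\section{Preliminaries}

We write $\omega=\ii g_{i\bar j}dz^i\wedge d\bar z^j$, and we use the metric to identify Hermitian forms with real $(1,1)$-forms and with self-adjoint endomorphisms. The curvature of the Chern connection is
$$
R_{i\bar jp\bar q}=-\del_i\del_{\bar j}g_{p\bar q}+g^{a\bar b}\,\del_ig_{p\bar b}\,\del_{\bar j}g_{a\bar q},
$$
and $H(v)=R(v,\bar v,v,\bar v)/|v|^4$. In a unitary frame, summing over repeated indices,
$$
\Ric^{(1)}_{i\bar j}=R_{i\bar ja\bar a},\quad
\Ric^{(2)}_{i\bar j}=R_{a\bar ai\bar j},\quad
\Ric^{(3)}_{i\bar j}=R_{i\bar aa\bar j},\quad
\Ric^{(4)}_{i\bar j}=R_{a\bar ji\bar a}.
$$

The metric $g$ is lck if locally $g=\psi g_0$, with $g_0$ K\"ahler and $\psi>0$. Since $n\geq2$, such a metric is K\"ahler if and only if the functions $\psi$ are locally constant. Denote by $R^0$, $H^0$ and $\rho$ the curvature, the holomorphic sectional curvature and the Ricci tensor of $g_0$, and set
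$$
P_{i\bar j}=\del_i\del_{\bar j}\log\psi .
$$
\emph{In this situation traces, eigenvalues, norms and covariant derivatives are always taken with respect to $g_0$.} We have $R_{i\bar jp\bar q}=\psi\,(R^0_{i\bar jp\bar q}-P_{i\bar j}(g_0)_{p\bar q})$. Hence
\begin{equation}\label{eq:ric}
\Ric^{(1)}=\rho-nP,\qquad \Ric^{(2)}=\rho-(\tr P)g_0,\qquad \Ric^{(3)}=\Ric^{(4)}=\rho-P,
\end{equation}
and for a $g_0$-unit vector $v$
\begin{equation}\label{eq:mixed}
\psi\,\CC^{(k)}_{\alpha,\beta}(v)=\alpha\Ric^{(k)}(v,\bar v)+\beta\big(H^0(v)-P(v,\bar v)\big).
\end{equation}

\begin{definition}
A K\"ahler metric $g_0$ is \emph{Bochner-flat} if there is a Hermitian form $S$ such that $R^0(v,\bar v,v,\bar v)=|v|^2S(v,\bar v)$ for every $v$.
\end{definition}

In this case polarization gives, in a unitary frame,
\begin{equation}\label{eq:bochner}
4R^0_{i\bar jp\bar q}=S_{i\bar j}\delta_{pq}+S_{p\bar j}\delta_{iq}+S_{i\bar q}\delta_{pj}+S_{p\bar q}\delta_{ij},
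\qquad 4\rho=(n+2)S+(\tr S)g_0 .
\end{equation}
We define a Hermitian form $B$ and a function $h$ by
$$
S=4B+2h\,g_0,\qquad h=\tr B,\qquad\text{so that}\qquad \rho=(n+2)(B+h\,g_0).
$$
The following identities are known (cf. \cite{Br,ACG}). We include a proof to fix the normalizations. Subscripts on $h$ denote covariant derivatives.

\begin{lemma}\label{lemma:BK}
Let $g_0$ be Bochner-flat, with $n\geq2$. Then there is a real function $V$ such that, in a unitary frame,
$$
\nabla_pB_{i\bar j}=h_i\,\delta_{pj},\qquad h_{ij}=0,\qquad h_{i\bar j}=-(B^2+hB)_{i\bar j}-V\delta_{ij}.
$$
\end{lemma}

\begin{proof}
We have $S=\frac{4}{n+2}\rho-2hg_0$ and $\tr\rho=(n+1)(n+2)h$. Moreover, $\nabla_p\rho_{i\bar j}$ is symmetric in $p,i$. Thus $\nabla_aS_{p\bar a}=(4n+2)h_p$. Inserting \eqref{eq:bochner} in the contracted Bianchi identity $\nabla_p\rho_{i\bar j}=\nabla_aR^0_{p\bar ai\bar j}$, we get
$$
\nabla_p\rho_{i\bar j}=\frac{2}{n+2}\nabla_p\rho_{i\bar j}+n\,(h_p\delta_{ij}+h_i\delta_{pj}),
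$$
which is equivalent to the first identity. Since $[\nabla_q,\nabla_p]B=0$, it follows that $h_{iq}\delta_{pj}=h_{ip}\delta_{qj}$, so $h_{ij}=0$.

Finally, set $M=B^2+hB$. By the Ricci identity and \eqref{eq:bochner},
$$
h_{p\bar j}\delta_{iq}-h_{i\bar q}\delta_{pj}=[\nabla_p,\nabla_{\bar q}]B_{i\bar j}
=-R^0_{p\bar qi\bar a}B_{a\bar j}+R^0_{p\bar qa\bar j}B_{i\bar a}
=M_{i\bar q}\delta_{pj}-M_{p\bar j}\delta_{iq}.
$$
Therefore $h_{i\bar j}+M_{i\bar j}$ is a multiple of $\delta_{ij}$.
\end{proof}

\section{Conformally K\"ahler metrics with constant mixed curvature}\label{sect:models}

In this section we use the ansatz of Calabi \cite{Ca}. For $j=1,2$, let $(Y_j,\omega_j)$ be K\"ahler manifolds of dimension $m_j\geq0$, with $m_1+m_2=n-1$ and $\omega_j=\ii\del\delbar\varphi_j$. If $m_j=0$, the terms involving $Y_j$ are omitted. Fix $x_1,x_2\in\mathbb R$, signs $\eps_1,\eps_2$, and a positive function $F$ on an interval where $\eps_j(x-x_j)>0$. On an open subset of $\mathbb C\times Y_1\times Y_2$, with $w$ the coordinate on $\mathbb C$, we define functions $t$ and $x=x(t)$ by
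$$
t=w+\bar w+\eps_1\varphi_1+\eps_2\varphi_2,\qquad \frac{dx}{dt}=F(x).
$$
Set $y_j=x-x_j$ and
\begin{equation}\label{eq:calabi}
\omega_0=\ii F(x)\,\del t\wedge\delbar t+\eps_1y_1\,\omega_1+\eps_2y_2\,\omega_2 .
\end{equation}
This is a K\"ahler form, with potential
\begin{equation}\label{eq:potential}
\Phi=K(t)-\eps_1x_1\varphi_1-\eps_2x_2\varphi_2,\qquad\text{where}\quad \frac{dK}{dt}=x .
\end{equation}
It satisfies $|\del x|^2=F(x)$. The three summands of \eqref{eq:calabi} give an orthogonal splitting $T^{1,0}=E_0\oplus E_1\oplus E_2$. For $v=v_0+v_1+v_2$ we write $p_a=|v_a|^2$, and we denote by $\kappa_j$ the holomorphic sectional curvature of $\omega_j$ in the direction determined by $v_j$.

\begin{lemma}\label{lemma:calabi}
The curvature of \eqref{eq:calabi} is given by
$$
R^0(v,\bar v,v,\bar v)=-F''p_0^2-4p_0\sum_j\Big(\frac{F}{y_j}\Big)'p_j-2F\Big(\sum_j\frac{p_j}{y_j}\Big)^2+\sum_j\frac{\eps_j\kappa_j}{y_j}\,p_j^2 ,
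$$
where a prime denotes $d/dx$. For a function $G(x)$, the form $\ii\del\delbar G$ has eigenvalue $(FG')'$ on $E_0$ and $FG'/y_j$ on $E_j$.
\end{lemma}

\begin{proof}
The last statement follows from $\ii\del\delbar t=\eps_1\omega_1+\eps_2\omega_2$.

To compute the curvature at a point, choose normal coordinates $z_j$ on $Y_j$. Absorbing pluriharmonic terms into $w+\bar w$, we may assume that $\varphi_j$ equals $|z_j|^2$ plus terms of bidegree $(2,2)$, up to order four. Let $(\zeta_0,\zeta_1,\zeta_2)$ be the components of $v$ in the coordinates $(w,z_1,z_2)$, and put $b_a=|\zeta_a|^2$ and $b=\eps_1b_1+\eps_2b_2$. Then $p_0=Fb_0$, $p_j=\eps_jy_jb_j$, and
$$
\varphi_j(s\zeta_j)=b_j|s|^2-\tfrac14\kappa_jb_j^2|s|^4+O(|s|^5).
$$
The second, third and fourth derivatives of $K$ with respect to $t$ are $F$, $FF'$ and $F(F'^2+FF'')$. Therefore
$$
\Phi_{vv\bar v\bar v}=F(F'^2+FF'')\,b_0^2+4FF'b_0b+2Fb^2-\sum_j\eps_jy_j\kappa_jb_j^2,
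$$
$$
\Phi_{vv\bar w}=FF'\zeta_0^2,\qquad \Phi_{vv\bar z_j}=2\eps_jF\zeta_0\zeta_j .
$$
The metric is diagonal at the point, so
$$
R^0(v,\bar v,v,\bar v)=-\Phi_{vv\bar v\bar v}+\frac{|\Phi_{vv\bar w}|^2}{F}+\sum_j\frac{|\Phi_{vv\bar z_j}|^2}{\eps_jy_j},
$$
and the formula follows by substitution.
\end{proof}

We now specialize to
\begin{equation}\label{eq:cubic}
F(x)=\eps\,x(x-x_1)(x-x_2),\qquad \eps=\pm1,\qquad x>0 .
\end{equation}

\begin{prop}\label{prop:model}
Let $g_0$ be given by \eqref{eq:calabi} and \eqref{eq:cubic}. Then $g_0$ is Bochner-flat if and only if each $Y_j$ has constant holomorphic sectional curvature
\begin{equation}\label{eq:kappa}
\kappa_j=2\eps_jF'(x_j).
\end{equation}
In this case, the non-K\"ahler metric $g=x\,g_0$ has constant $\CC^{(k)}_{-5,N_k}$ if and only if
\begin{equation}\label{eq:balance}
5\,(m_1-m_2)(x_1-x_2)=\nu_k\,(x_1+x_2),
\end{equation}
and then $\CC^{(k)}_{-5,N_k}\equiv\eps c_k$.
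\end{prop}

\begin{proof}
Set $\sigma=x_1+x_2$ and $\delta=(m_1-m_2)(x_1-x_2)$, and consider
$$
S_0=-2\eps(3x-\sigma),\qquad S_1=-2\eps(x+x_1-x_2),\qquad S_2=-2\eps(x+x_2-x_1).
$$
One has
$$
-F''=S_0,\quad -4\Big(\frac F{y_j}\Big)'=S_0+S_j,\quad -\frac{4F}{y_1y_2}=S_1+S_2,\quad \frac{2F'(x_j)}{y_j}-\frac{2F}{y_j^2}=S_j .
$$
Hence Lemma \ref{lemma:calabi} reads
$$
R^0(v,\bar v,v,\bar v)=|v|^2\,(S_0p_0+S_1p_1+S_2p_2)+\sum_j\frac{\eps_j\kappa_j-2F'(x_j)}{y_j}\,p_j^2 .
$$
On the plane spanned by $E_0$ and a non-zero vector of $E_j$, the quartic $p_j^2$ is not divisible by $|v|^2=p_0+p_j$. This proves the first statement.

Assume \eqref{eq:kappa}, so that $S$ has eigenvalue $S_a$ on $E_a$, and take $\psi=x$. By Lemma \ref{lemma:calabi}, the eigenvalues of $P$ on $E_0,E_1,E_2$ are $\eps(y_1+y_2)$, $\eps y_2$, $\eps y_1$. Thus
\begin{equation}\label{eq:SP}
S=-4P+2\eps(x-\sigma)g_0,\qquad \tr P=\eps\Big((n+1)x-\frac{(n+1)\sigma-\delta}{2}\Big),
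\end{equation}
and \eqref{eq:bochner} gives
$$
\rho=-(n+2)P-\frac{\eps}{2}\big((n+1)\sigma+\delta\big)g_0 .
$$
By \eqref{eq:ric} we obtain
\begin{equation}\label{eq:ricmodel}
\Ric^{(k)}=-N_kP-\eps\,e_k\,g_0,\qquad
e_k=\begin{cases}\frac12\big((n+1)\sigma+\delta\big), & k\neq2,\\ (n+1)x+\delta, & k=2.\end{cases}
\end{equation}
Since $S-P=-5P+2\eps(x-\sigma)g_0$, the tensor $P$ cancels in \eqref{eq:mixed} when $(\alpha,\beta)=(-5,N_k)$. What remains is
$$
x\,\CC^{(k)}_{-5,N_k}=\eps\big(2N_k(x-\sigma)+5e_k\big)=\eps\,c_k\,x+\eps\,\ell_k\,(5\delta-\nu_k\sigma),
$$
with $\ell_2=1$ and $\ell_k=\frac12$ for $k\neq2$. As $x$ is non-constant, this concludes the proof.
\end{proof}

\section{Solvable Lie groups and weighted projective spaces}\label{sect:examples}

\subsection{A left-invariant example}

Notice that $x_1=x_2=0$ solves \eqref{eq:balance} for all $k$ at once.

\begin{proof}[Proof of Theorem A]
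In Proposition \ref{prop:model} take
$$
F=x^3,\qquad m_1=n-1,\qquad m_2=0,\qquad \eps=\eps_1=1,\qquad \varphi_1=|z|^2 .
$$
Then \eqref{eq:kappa} and \eqref{eq:balance} hold. We have $t=-y$, and $x=(2y)^{-1/2}$ solves $dx/dt=x^3$ on all of $D$. The form
$$
x\,\omega_0=\ii x^4\,\del y\wedge\delbar y+x^2\omega_1
$$
is exactly \eqref{eq:main}. Hence this metric is non-K\"ahler and $\CC^{(k)}_{-5,N_k}\equiv c_k$.

For $a\in\mathbb C^{n-1}$, $b\in\mathbb R$ and $s>0$, consider the biholomorphisms
$$
(z,w)\mapsto\Big(z+a,\ w-\sum_j\bar a^jz^j-\tfrac12|a|^2+\ii b\Big),\qquad (z,w)\mapsto(sz,s^2w).
$$
The first ones preserve $y$, and the second ones multiply it by $s^2$. They preserve \eqref{eq:main} and generate a solvable Lie group $G$ acting simply transitively on $D$. So the metric is homogeneous, and therefore complete.
\end{proof}

\begin{rem}
The group $G$ is the Iwasawa group of complex hyperbolic space. A left-invariant unitary coframe is $\phi^j=dz^j/\sqrt{2y}$ for $j<n$, and $\phi^n=\del y/(2y)$. The structure equations are
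$$
d\phi^j=-(\phi^n+\bar\phi^n)\wedge\phi^j\quad(j<n),\qquad
d\phi^n=\sum_{j<n}\phi^j\wedge\bar\phi^j+2\,\phi^n\wedge\bar\phi^n .
$$
By \eqref{eq:SP} and \eqref{eq:ricmodel}, for a $g$-unit vector $v$ one has
$$
H(v)=-3-5|\phi^n(v)|^2,\qquad \Ric^{(1)}(v,\bar v)=-2(n+1)\big(1+|\phi^n(v)|^2\big).
$$
In particular, the vanishing of the constant proved in \cite{ZZ} for special Hermitian Lie algebras does not extend to all solvable ones. Since $G$ is not unimodular, it has no lattices, in agreement with \cite{TW,SCT}.
\end{rem}

\subsection{Compact orbifolds}

\begin{proof}[Proof of Theorem C]
We first choose $m_1,m_2$ and integers $0<x_1<x_2$ satisfying \eqref{eq:balance}. The hypothesis on $n$ says that $5(n-1)>|\nu_k|$. If $\nu_k\neq0$, take
$$
m_1-m_2=-\operatorname{sgn}(\nu_k)\,(n-1),\qquad x_1=5(n-1)-|\nu_k|,\qquad x_2=5(n-1)+|\nu_k| .
$$
If $\nu_k=0$, then $n=7$, and we take $m_1=m_2=3$ and any integers $0<x_1<x_2$. Since \eqref{eq:balance} is homogeneous, we may divide $x_1,x_2$ by their greatest common divisor.

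Let $X$ be the quotient of $(\mathbb C^{m_1+1}\times\mathbb C^{m_2+1})\setminus\{0\}$ by the $\mathbb C^*$-action
$$
\lambda\cdot(Z_1,Z_2)=(\lambda^{x_1}Z_1,\lambda^{x_2}Z_2).
$$
Set $L=x_2-x_1$ and
$$
\eps=-1,\qquad\eps_1=1,\qquad\eps_2=-1,\qquad\varphi_j=\frac{\log|Z_j|^2}{x_jL},\qquad t=\varphi_1-\varphi_2 .
$$
The form $\omega_j=\ii\del\delbar\varphi_j$ on $\mathbb{CP}^{m_j}$ has holomorphic sectional curvature $2x_jL$. Since $F'(x_1)=x_1L$ and $F'(x_2)=-x_2L$, condition \eqref{eq:kappa} holds.

The function $t$ is $\mathbb C^*$-invariant, so it is defined on $X^0=\{Z_1\neq0,\ Z_2\neq0\}\subset X$. Writing locally $Z_j=e^{w_j}(1,z_j)$, it takes the form used in Section \ref{sect:models}, with $w=w_1/(x_1L)-w_2/(x_2L)$. Let $x\colon\mathbb R\to(x_1,x_2)$ be a solution of $dx/dt=F(x)$. Then \eqref{eq:calabi} defines a K\"ahler metric $g_0$ on $X^0$. By Proposition \ref{prop:model}, $g=xg_0$ is non-K\"ahler and has $\CC^{(k)}_{-5,N_k}\equiv-c_k$.

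It remains to extend $x$ and $g_0$ to $X$. Consider
$$
\tau=e^{x_1Lt}=|Z_1|^2\,|Z_2|^{-2x_1/x_2}.
$$
Since $x_1$ is a simple zero of $F$ with $F'(x_1)=x_1L$, the function $\tau$ is the product of $x-x_1$ and a positive analytic function of $x$ near $x_1$. Hence $x$ is an analytic function of $\tau$ near $\tau=0$, with positive derivative. It follows that $K=x_1t+\Psi(\tau)$, where $\Psi$ is analytic and $\Psi'(0)>0$. The potential \eqref{eq:potential} becomes
$$
\Phi=L\varphi_2+\Psi(\tau).
$$
In an orbifold chart $Z_2=(1,z_2)$, $Z_1\in\mathbb C^{m_1+1}$, this function is smooth. Along $Z_1=0$ its complex Hessian is the sum of $L\omega_2$ and a positive multiple of the flat metric in $Z_1$, so it is positive definite.

Near $Z_2=0$ the same argument applies with $\tau=e^{-x_2Lt}$, and gives $\Phi=L\varphi_1+\Psi(\tau)$ with $\Psi'(0)>0$. Thus $g_0$ extends to an orbifold K\"ahler metric and $x$ to a smooth positive function. The curvature identity extends by continuity.
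\end{proof}

\begin{example}
For $k=1$ and $n\geq5$ the construction gives the weighted projective space with weights $(n-4,4n-1,\dots,4n-1)$. The first case is $\mathbb P(1,19,19,19,19,19)$, that is, $\mathbb{CP}^5$ with cone angle $2\pi/19$ along a hyperplane.
\end{example}

\section{Constant mixed curvature and the lck condition}

In this section $g$ is an lck metric with $\CC^{(k)}_{\alpha,\beta}\equiv c\neq0$. Dividing by $\beta$, we assume that $\beta=1$, and we write $r=\alpha$. We work on a connected open set where $g=\psi g_0$, with $g_0$ K\"ahler and $d\psi$ nowhere zero. Set
$$
\lambda=4+(n+2)r,\qquad
\mu=\begin{cases}1+nr, & k=1,\\ 1, & k=2,\\ 1+r, & k=3,4.\end{cases}
$$
Notice that
\begin{equation}\label{eq:lambdamu}
\lambda+\mu=5+N_k\,r .
\end{equation}

\subsection{The exceptional ratio}

\begin{lemma}\label{lemma:reduction}
The metric $g_0$ is Bochner-flat, and $dh$ is nowhere zero. There are constants $a$ and $h_0$ such that $\psi$ is a constant multiple of $u:=h+h_0$ and
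\begin{equation}\label{eq:star}
\lambda\,(B+h\,g_0)-\mu\,P=a\,g_0 .
\end{equation}
If $k\neq2$, then $c\psi=a-2h$.
\end{lemma}

\begin{proof}
By \eqref{eq:mixed}, $g_0$ is Bochner-flat with $S=c\psi g_0+P-r\Ric^{(k)}$. Using \eqref{eq:ric}, $S=4B+2hg_0$ and $\rho=(n+2)(B+hg_0)$, this relation becomes
$$
\lambda(B+hg_0)-\mu P=f\,g_0,\qquad
f=\begin{cases}c\psi+2h, & k\neq2,\\ c\psi+2h+r\tr P, & k=2.\end{cases}
$$
The left hand side is a linear combination of the closed forms $\rho$ and $P$. Since $n\geq2$, the function $f$ is a constant $a$.

If $k=2$, the trace of \eqref{eq:star} gives $\tr P=\lambda(n+1)h-na$. So in all cases $c\psi$ is an affine function of $h$ with constant coefficients. As $c\neq0$ and $d\psi$ is nowhere zero, the slope is non-zero and $dh$ is nowhere zero.
\end{proof}

\begin{lemma}\label{lemma:orderone}
Suppose that $\mu\neq0$. Then $\lambda+\mu=0$. Moreover, near every point of an open dense set, $B$ has exactly one non-constant eigenvalue $\xi$, the difference $h-\xi$ is constant, and
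\begin{equation}\label{eq:F}
|\del h|^2=-u\,(\xi-\xi_1)(\xi-\xi_2)
\end{equation}
for real constants $\xi_1,\xi_2$. Each constant eigenvalue of $B$ equals $\xi_1$ or $\xi_2$.
\end{lemma}

\begin{proof}
We have $P_{i\bar j}=h_{i\bar j}/u-h_ih_{\bar j}/u^2$. By \eqref{eq:star} and Lemma \ref{lemma:BK}, the rank one form $h_ih_{\bar j}$ is at each point a polynomial in $B$, and so it commutes with $B$. Hence the $(1,0)$-gradient of $h$ is an eigenvector of $B$. In a unitary frame,
\begin{equation}\label{eq:eigen}
B_{i\bar p}\,h_p=\xi\,h_i
\end{equation}
for a smooth function $\xi$. Let $e_0$ be the unit vector in the direction of this gradient.

On an open dense set, the eigenvalues of $B$ on $e_0^\perp$ are smooth and admit local smooth eigenvectors. Let $e\perp e_0$ be a unit eigenvector, with eigenvalue $b$. Since $e(h)=0$, Lemma \ref{lemma:BK} gives $\del_pb=(\nabla_pB)(e,\bar e)=0$. Thus all the $n-1$ eigenvalues on $e_0^\perp$ are constant, and $h-\xi$ is constant. In particular $d\xi=dh\neq0$, and we may assume that $\xi$ is different from the constant eigenvalues.

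The Hessian $h_{i\bar j}$ is a polynomial in $B$, so $e_0$ and $e$ are among its eigenvectors. Denote the corresponding eigenvalues by $G_0$ and $G$, and set $Q=|\del h|^2$. From $h_{ij}=0$ we get $\del_iQ=h_{i\bar p}h_p=G_0h_i$. Hence $Q$ is locally a function of $\xi$, with $dQ/d\xi=G_0$.

Applying $\nabla_{\bar j}$ to \eqref{eq:eigen}, we find
$$
Q\,\delta_{ij}+B_{i\bar p}h_{p\bar j}=h_ih_{\bar j}+\xi\,h_{i\bar j},
$$
and evaluating on $e$ gives $Q=(\xi-b)G$. On the other hand, by Lemma \ref{lemma:BK},
$$
G-G_0=(\xi^2+h\xi)-(b^2+hb)=(\xi-b)(\xi+b+h).
$$
Therefore
$$
\frac{dG}{d\xi}=\frac{G_0-G}{\xi-b}=-(\xi+b+h),\qquad \frac{d^2G}{d\xi^2}=-2 .
$$
Now we evaluate \eqref{eq:star} on $e$. Since $P(e,\bar e)=G/u$, we obtain
$$
\mu\,G=u\,\big(\lambda(b+h)-a\big).
$$
Both $u$ and $h$ differ from $\xi$ by constants, so two derivatives give $-2\mu=2\lambda$. Consequently
$$
Q=-u\,(\xi-b)\,(b+h-a/\lambda).
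$$
This holds for every constant eigenvalue $b$, which proves \eqref{eq:F} and the last statement.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $g$ is not K\"ahler, there is an open set as above. If $\mu\neq0$, then $\lambda+\mu=0$ by Lemma \ref{lemma:orderone}. If $\mu=0$, the trace of \eqref{eq:star} shows that $\lambda h$ is constant, so $\lambda=0$ by Lemma \ref{lemma:reduction}. In both cases \eqref{eq:lambdamu} gives $r=-5/N_k$.
\end{proof}

\subsection{Classification of the non-K\"ahler solutions}

The first identity of Lemma \ref{lemma:BK} says that $B$ is a \emph{Hamiltonian $2$-form}. We will use the following special case of the local classification of these forms in \cite{ACG}. Suppose that $B$ has exactly one non-constant eigenvalue $\xi$ and at most two distinct constant eigenvalues. Then, near each point of an open dense set, $g_0$ has the form \eqref{eq:calabi} for some function $F$ and some K\"ahler manifolds $Y_j$. Here $x$ can be taken to be any function of the form $\pm\xi+\mathrm{const}$. The number $x_j$ is the value of $x$ at which $\xi$ equals the $j$-th constant eigenvalue, and $m_j$ is the multiplicity of that eigenvalue.

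\begin{theorem}\label{thm:class}
Let $g$ be an lck metric such that $\CC^{(k)}_{-5,N_k}$ is a non-zero constant, and let $U$ be the open set where $d\omega\neq0$.
\begin{enumerate}
\item Suppose that $n\geq3$ or $k\in\{1,2\}$. Then, near each point of an open dense subset of $U$, the metric $g$ is a constant multiple of $x\,g_0$, where $g_0$ is given by \eqref{eq:calabi} and \eqref{eq:cubic}, and \eqref{eq:kappa} and \eqref{eq:balance} hold.
\item Suppose that $n=2$ and $k\in\{3,4\}$. Then, locally on $U$, the metric $g$ is a constant multiple of $|\tr\rho|\,g_0$, where $g_0$ is a Bochner-flat K\"ahler metric with nowhere vanishing scalar curvature.
\end{enumerate}
Conversely, for all these metrics $\CC^{(k)}_{-5,N_k}$ is a non-zero constant.
\end{theorem}

\begin{proof}
For $r=-5/N_k$ we have
$$
\mu=\frac{2-3n}{2n+2}\quad(k=1),\qquad \mu=1\quad(k=2),\qquad \mu=\frac{n-2}{n+3}\quad(k=3,4).
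$$
So in the first case $\mu\neq0$ and Lemma \ref{lemma:orderone} applies. The function $u$ does not vanish, being a multiple of $\psi$. Choose $\eps=\pm1$ so that $x=-\eps u$ is positive. Then $g$ is a constant multiple of $xg_0$, and \eqref{eq:F} becomes
$$
|\del x|^2=\eps\,x(x-x_1)(x-x_2),
$$
where $x_j$ is the value of $x$ at which $\xi=\xi_j$. By the result recalled above, $g_0$ has the form \eqref{eq:calabi}, and $F=|\del x|^2$ is the cubic \eqref{eq:cubic}. If only one constant eigenvalue occurs, we label it as the first one and set $m_2=0$. Conditions \eqref{eq:kappa} and \eqref{eq:balance}, as well as the converse, now follow from Proposition \ref{prop:model}.

In the second case $r=-1$ and $\lambda=\mu=0$. Lemma \ref{lemma:reduction} gives $a=0$ and $c\psi=-2h$, while $\tr\rho=12h$. Conversely, on any Bochner-flat K\"ahler surface we have $S-\rho=-2hg_0$. By \eqref{eq:ric} and \eqref{eq:mixed}, this gives $\psi\,\CC^{(k)}_{-1,1}=-2h$ for every positive function $\psi$ and $k=3,4$. If $h$ does not vanish and $\psi=|h|$, the mixed curvature is therefore a non-zero constant.
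\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} V. Apostolov, D. M. J. Calderbank, P. Gauduchon, Hamiltonian $2$-forms in K\"ahler geometry, I. General theory, \emph{J. Differential Geom.} \textbf{73} (2006), 359--412.

\bibitem{Br} R. L. Bryant, Bochner--K\"ahler metrics, \emph{J. Amer. Math. Soc.} \textbf{14} (2001), 623--715.

\bibitem{Ca} E. Calabi, M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{12} (1979), 269--294.

\bibitem{CCN} H. Chen, L. Chen, X. Nie, Chern--Ricci curvatures, holomorphic sectional curvature and Hermitian metrics, arXiv:1905.02950.

\bibitem{SCT} S. Chen, K. Tang, K\"ahler rigidity for constant $k$th-mixed curvature, arXiv:2612.39269.

\bibitem{CZ} S. Chen, F. Zheng, On Hermitian manifolds with constant mixed curvature, arXiv:2503.12432.

\bibitem{WCT} W. Chen, K. Tang, Constant $k$th-mixed curvature, arXiv:2510.05546.

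\bibitem{CLT} J. Chu, M.-C. Lee, L.-F. Tam, K\"ahler manifolds and mixed curvature, \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022), 7925--7944.

\bibitem{GZ} Y. Guo, D. Zhang, Lie Hermitian manifolds with constant mixed curvature, arXiv:2611.08515.

\bibitem{HW} Z. Huang, X. Wan, Compact locally conformal K\"ahler manifolds with constant Chern holomorphic sectional curvature, arXiv:2606.24425.

\bibitem{QT} X. Qin, Y. Tian, Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples, arXiv:2609.25762.

\bibitem{Tang} K. Tang, On mixed curvature for Hermitian manifolds, arXiv:2501.03749.

\bibitem{TW} K. Tang, Z. Wang, Constant $k$th-mixed curvature on locally conformal K\"ahler manifolds, arXiv:2609.05852.

\bibitem{WZ} Q. Wang, F. Zheng, Compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler, arXiv:2612.20899.

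\bibitem{ZZ} D. Zhang, F. Zheng, Constant $k$th-mixed curvature and Chern flatness on Hermitian manifolds, arXiv:2612.44783.

\end{thebibliography}

\end{document}
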